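\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\newcommand{\UCb}{\mathrm{UC}_b}
\newcommand{\Cb}{\mathrm{C}_b}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Parabolic equations with superlinear Hamiltonians]{A short proof of existence and uniqueness for parabolic equations with superlinear Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Davini's existence and uniqueness theorem for degenerate viscous Hamilton--Jacobi equations whose Hamiltonian is superlinear, and possibly nonconvex, in the gradient. Solutions are obtained as increasing limits of Perron solutions of truncated equations. The explicit interior gradient bound needed for the limit is proved directly, by one doubling of variables. The proof uses no parabolic regularity theory.
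\end{abstract}

\maketitle

\section*{Introduction}

This note is concerned with the Cauchy problem for the equation
\begin{equation}\label{HJ}\tag{HJ}
\partial_t u-\tr\big(A(x)D_x^2u\big)+H(x,D_xu)=0\qquad\text{in }(0,T)\times\R^d,
\end{equation}
with a bounded and uniformly continuous initial datum. The diffusion matrix $A$ may degenerate. The Hamiltonian grows like $|p|^m$ for some $m>1$, its coercivity may deteriorate as $|x|\to+\infty$, and it need not be convex in $p$.

Even a Hamiltonian as simple as $b(x)|p|^m$ violates the structure condition \cite[(3.14)]{CIL} of the standard comparison principle, so Perron's method is not directly available. For convex Hamiltonians, comparison principles were obtained by Da Lio and Ley \cite{DL} and by Armstrong and Tran \cite{AT}. The latter paper also contains an explicit interior Lipschitz estimate for continuous solutions, which does not require convexity.

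Building on that estimate, Davini \cite[Theorems 2.5, 3.1 and 3.2]{D} proved that the nonconvex problem always has a bounded solution, with explicit Lipschitz bounds for regular data, and that comparison and uniqueness hold when $H$ is uniformly superlinear. He first solves periodic, uniformly parabolic approximations in the classical sense. This takes Schauder estimates, H\"older estimates for the gradient, interpolation, a fixed point theorem and a continuation argument. He then lets the period diverge and removes the regularization of $A$.

Our purpose is to prove these results, which are Theorems \ref{thm existence} and \ref{thm uniqueness} below, from three basic facts about viscosity solutions: stability, Perron's method and the Crandall--Ishii lemma. In particular, we do not assume the estimate of \cite{AT}. There are two steps.

The first is a truncation. With $\overline H(p):=\Lambda(|p|^m+1)$ denoting the upper bound for $H$, we set
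\[
H_n(x,p):=\min\Big\{\overline H(p),\ \max\big\{H(x,p),\,2\overline H(p)+|x|-n\big\}\Big\}.
\]
This Hamiltonian equals $\overline H(p)$ outside a compact subset of $\R^d\times\R^d$, so the textbook comparison argument applies to it. It inherits the structure of $H$, because only maxima and minima are involved. It also decreases to $H$, so the corresponding solutions increase and no subsequence has to be extracted. The matrix $A$ is never modified.

The second step is the interior gradient bound. We compare $u(t,x)-u(t,y)$ with a product
\[
\ell(y)\big(|x-y|+N|x-y|^2\big),
\]
where $\ell$ blows up on the boundary of a ball. Since the weight multiplies the quadratic term too, one fixed choice of $N$ forces $|x-y|$ to be smaller than the distance from $y$ to the boundary. Since all derivatives of the product are controlled by the product itself, $N$ drops out of the computation. The preliminary H\"older estimate used in \cite[Lemma 3.2]{AT} for $m>2$ becomes unnecessary, and all $m>1$ are treated at once.

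Several ideas are borrowed. The scheme of truncating $H$, applying Perron's method and proving a uniform gradient bound is used in the periodic setting by Ley and Nguyen \cite{LN}, following Barles and Souganidis \cite{BS}. The gradient bound belongs to the weak Bernstein method of Barles \cite{B91}, see also \cite{B17}. Its mechanism, which is to give unequal weights to the two viscosity inequalities, comes from Capuzzo Dolcetta, Leoni and Porretta \cite{CLP} and from \cite{AT}, as does localization by a singular weight and a penalization. A recent version on the torus is in \cite{CZ}. What we add is the form of the truncation and of the test function.

One point in the statement needs comment. In \cite[(1.6)]{D} the Lipschitz constant of \cite[Theorem 3.1]{AT} is misquoted: two parameters are interchanged and the exponent $2/(m-1)$ appears as $1/(m-1)$. We obtain the constant of \cite{AT}, and Example \ref{ex constant} shows that the misquoted bound is false.

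\subsection*{Plan of the paper}
Section \ref{sec prelim} lists the assumptions and the tools, and proves an elementary comparison principle. The gradient bound and the existence theorem are proved in Section \ref{sec existence}. Uniqueness follows in Section \ref{sec uniform}, which completes the proof of the main results. The rest consists of two complements. Section \ref{sec nonuniform} recovers the additional comparison principle of \cite{D} for infima of convex Hamiltonians, with the proof in the Appendix, and Section \ref{sec example} contains the example.

\numberwithin{equation}{section}

\section{Preliminaries}\label{sec prelim}

\subsection{Notation and assumptions}
We write $B_r(z)$ for the open ball of center $z$ and radius $r$, and we set $B_r:=B_r(0)$ and $\langle x\rangle:=(1+|x|^2)^{1/2}$. The symbol $|\cdot|$ is the Euclidean norm of a vector or of a matrix. For a symmetric matrix $Z$ we put $Z[\xi]:=Z\xi\cdot\xi$. The spaces $\Cb$ and $\UCb$ consist of the bounded continuous and the bounded uniformly continuous functions.

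We assume that $A=\sigma\sigma^T$, where the matrix $\sigma$, with columns $\sigma_k$, satisfies
\begin{itemize}
\item[(A)] $|\sigma(x)|\le\Lambda_A$ and $|\sigma(x)-\sigma(y)|\le\Lambda_A|x-y|$ for all $x,y\in\R^d$.
\end{itemize}
On $H:\R^d\times\R^d\to\R$ we impose, for some $m>1$ and $\Lambda,\mu>0$:
\begin{itemize}
\item[(H1)] $|H(x,p)-H(x,q)|\le\Lambda(|p|+|q|+1)^{m-1}|p-q|$ for all $x,p,q\in\R^d$;
\item[(H2)] for each $r>0$ there are $a_r\in(0,1]$ and $M_r\ge1$ such that, for all $x,y\in B_r$ and $p\in\R^d$,
\begin{gather*}
\max\{-\mu,\ a_r|p|^m-M_r\}\le H(x,p)\le\overline H(p):=\Lambda(|p|^m+1),\\
|H(x,p)-H(y,p)|\le(\Lambda|p|^m+M_r)|x-y|.
\end{gather*}
\end{itemize}
These are conditions (A1)--(A2) and (H3)--(H4) of \cite{D}. Letting $|p|\to+\infty$ shows that $a_r\le\Lambda$. We call $H$ \emph{uniformly superlinear} if $a_r$ and $M_r$ can be taken independent of $r$. In that case the bound $H\ge-\mu$ is no restriction, since it holds with $\mu=M_r$.

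\subsection{Tools from viscosity solution theory}
Subsolutions and supersolutions are meant in the viscosity sense of \cite{CIL}. They are, respectively, upper and lower semicontinuous real functions on the closure of the cylinder where the equation is posed. We use the following standard facts, valid for any continuous Hamiltonian.

\smallskip
\noindent\emph{Stability} \cite[Section 6]{CIL}. If a sequence of Hamiltonians and a sequence of corresponding solutions converge locally uniformly, the limit function solves the limit equation.

\smallskip
\noindent\emph{Perron's method} \cite{I}, \cite[Section 4]{CIL}. Let $u_-\le u_+$ be a continuous subsolution and a continuous supersolution, and let $u$ be the supremum of all subsolutions lying between them. Then the upper semicontinuous envelope $u^*$ is a subsolution, and the lower one $u_*$ is a supersolution.

\smallskip
\noindent\emph{The Crandall--Ishii lemma} \cite[Theorem 8.3]{CIL}. Let $v$ be a subsolution and $w$ a supersolution. Suppose that $v(t,x)-w(t,y)-\varphi(t,x,y)$ has a local maximum at an interior point $(t,x,y)$ near which $\varphi$ is $\mathrm C^2$. At that point set
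\[
p:=D_x\varphi,\qquad q:=-D_y\varphi,\qquad Z:=D^2_{(x,y)}\varphi .
\]
Then for each $\eps>0$ there are elements of the closed parabolic semijets, $(b_1,p,X)\in\overline{\mathcal P}^{2,+}v(t,x)$ and $(b_2,q,Y)\in\overline{\mathcal P}^{2,-}w(t,y)$, such that $b_1-b_2=\partial_t\varphi$ and
\[
X[\xi]-Y[\zeta]\le(Z+\eps Z^2)[(\xi,\zeta)]\qquad\text{for all }\xi,\zeta\in\R^d.
\]

We will only need the following consequence.

\begin{lemma}\label{lemma doubling}
In the setting of the Crandall--Ishii lemma, the inequality
\begin{equation}\label{doubling}
\partial_t\varphi+(\lambda^2-1)\big(H(x,p)-\kappa\big)\le H(y,q)-H(x,p)+\sum_k Z\big[(\lambda\sigma_k(x),\sigma_k(y))\big]
\end{equation}
holds for $\lambda=1$. If $v+\kappa t$ is nondecreasing in $t$, it holds for every $\lambda\ge1$.
\end{lemma}

\begin{proof}
The two viscosity inequalities read
\[
b_1+H(x,p)\le\sum_kX[\sigma_k(x)],\qquad b_2+H(y,q)\ge\sum_kY[\sigma_k(y)].
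\]
Multiplying the first by $\lambda^2$ and subtracting the second, we get
\[
\partial_t\varphi+(\lambda^2-1)\big(b_1+H(x,p)\big)\le H(y,q)-H(x,p)+\sum_k(Z+\eps Z^2)\big[(\lambda\sigma_k(x),\sigma_k(y))\big].
\]
If $v+\kappa t$ is nondecreasing, then $b_1\ge-\kappa$. Now let $\eps\to0$.
\end{proof}

The next comparison principle is of classical type. It involves the growth condition
\begin{equation}\label{growth}
\limsup_{|x|\to+\infty}\ \sup_{t\in[0,T]}\frac{v(t,x)}{1+|x|}\le0\le\liminf_{|x|\to+\infty}\ \inf_{t\in[0,T]}\frac{w(t,x)}{1+|x|}.
\end{equation}

\begin{prop}\label{prop comparison}
Assume (A) and (H1)--(H2). Let $v$ be a subsolution and $w$ a supersolution of \eqref{HJ} satisfying \eqref{growth}, with $v(0,\cdot)\le g\le w(0,\cdot)$ for some $g\in\UCb(\R^d)$. Then $v\le w$ in $[0,T)\times\R^d$ in each of the following cases:
\begin{itemize}
\item[(a)] $v$ and $w$ are bounded, and $H$ is Lipschitz in $x$, uniformly in $p\in\R^d$;
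\item[(b)] $v$ or $w$ is Lipschitz in $x$, uniformly in $t$, and $H$ is uniformly superlinear.
\end{itemize}
\end{prop}

\begin{proof}
Otherwise $v-w>\delta/(T-t)$ at some point, for some $\delta>0$. For $\eps,\eta\in(0,1)$ let
\[
\varphi(t,x,y):=e^{\beta t}\,\frac{|x-y|^2}{2\eps}+\eta\langle x\rangle+\frac{\delta}{T-t},\qquad\beta:=2\Lambda_A^2+1.
\]
For small $\eta$ the supremum of $v(t,x)-w(t,y)-\varphi$ is positive, and by \eqref{growth} it is attained at some $(t,x,y)$ with $t<T$. For small $\eps$ we have $t>0$, because then $g(x)-g(y)-|x-y|^2/(2\eps)\le\delta/T$ for all $x,y$. At the maximum point $q=e^{\beta t}(x-y)/\eps$ and $|p-q|\le\eta$. For $\lambda=1$, the sum in \eqref{doubling} is at most $\Lambda_A^2(e^{\beta t}|x-y|^2/\eps+\eta)$. Hence
\[
\frac{\delta}{T^2}+\frac{|x-y|^2}{2\eps}\le\big(H(y,q)-H(x,q)\big)+\big(H(x,q)-H(x,p)\big)+\Lambda_A^2\eta .
\]
In case (a), $|x-y|^2\le2\eps(\sup v-\inf w)$, so $q$ is bounded independently of $\eta$. In case (b), $|p|$ or $|q|$ is at most the Lipschitz constant, so $q$ is bounded independently of $\eta$ and $\eps$. In both cases the first bracket is at most $L|x-y|$, with $L$ independent of $\eps$ and $\eta$. By (H1) the remaining terms are at most $C_\eps\eta$, with $C_\eps$ independent of $\eta$. Thus $\delta/T^2\le\eps L^2/2+C_\eps\eta$. Letting $\eta\to0$ and then $\eps\to0$ gives a contradiction.
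\end{proof}

\section{Existence of solutions}\label{sec existence}

\subsection{The interior gradient bound}
The coercivity of $H$ enters the existence proof only here. It makes the term containing $\lambda^2-1$ in \eqref{doubling} large enough to absorb all the others.

\begin{prop}\label{prop gradient}
Assume (A) and (H1)--(H2). There is $C_0\ge2$, depending only on $m$, with the following property. Let $r>0$, $\kappa\ge0$, $a:=a_{r+1}$, $M:=M_{r+1}$ and
\begin{equation}\label{K}
K\ge C_0\left\{\Big(\frac{\Lambda\Lambda_A^2}{a^2}\Big)^{1/(m-1)}+\Big(\frac{M+\kappa}{a}\Big)^{1/m}\right\}.
\end{equation}
Let $u\in\mathrm C([0,T]\times\overline B_{r+1})$ solve the equation in $(0,T)\times B_{r+1}$. If $u+\kappa t$ is nondecreasing in $t$ and $u(0,\cdot)$ is $K$--Lipschitz, then $u(t,\cdot)$ is $K$--Lipschitz in $B_r$ for every $t\in[0,T]$.
\end{prop}

\begin{proof}
Since $C_0\ge2$, we have
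\begin{equation}\label{K large}
aK^m\ge2(M+\kappa),\qquad\text{hence}\qquad K\ge1\quad\text{and}\quad M\le\Lambda K^m.
\end{equation}
Let $\omega$ be the oscillation of $u$, and put $N:=4\omega/K$ and $\gamma:=\max\{2,1/(m-1)\}$. Fix $z\in B_r$ and let $B:=B_1(z)$. For $x\in\overline B$ and $y\in B$ we write
\[
s:=|x-y|,\qquad\rho:=1-|y-z|^2,\qquad\psi(x,y):=K\rho^{-\gamma}\,(s+Ns^2).
\]
We claim that, for every $\delta>0$,
\begin{equation}\label{claim}
\Phi:=u(t,x)-u(t,y)-\psi(x,y)-\frac{\delta}{T-t}<0\qquad\text{in }[0,T)\times\overline B\times B.
\end{equation}
Taking $y=z$ and $\delta\to0$, this gives $u(t,x)-u(t,z)\le K|x-z|+4\omega|x-z|^2$ whenever $z\in B_r$ and $|x-z|\le1$. The assertion follows by summing over finer and finer subdivisions of a segment in $B_r$. Suppose then that \eqref{claim} fails.

\smallskip
\noindent\emph{Step 1: the maximum point.} On the set $\{\Phi\ge0\}$ we have
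\[
4\omega\,\frac{s^2}{\rho^2}+\frac{\delta}{T-t}\le u(t,x)-u(t,y)\le\omega .
\]
So on this set $s<\rho/2$ and $t$ stays away from $T$. By the uniform continuity of $u$, also $s$ stays away from $0$, and hence so does $\rho$. The set is therefore compact, and $\Phi$ attains its maximum at one of its points $(t,x,y)$. There $x\ne y$, and $x\in B$ because $s<\rho/2\le1-|y-z|$. Moreover $t>0$, because $\psi\ge Ks$. Thus Lemma \ref{lemma doubling} applies with $v=w=u$ and $\varphi=\psi+\delta/(T-t)$. Set
\[
P:=\psi/s,\qquad h:=s/\rho .
\]
Then $s\le h<1/2$ and $P\ge K\rho^{-\gamma}$. In particular $P\ge K$ and $\rho P^{m-1}\ge K^{m-1}$.

\smallskip
\noindent\emph{Step 2: the derivatives of $\psi$.} Below, $C$ denotes constants that depend only on $m$, and not on $C_0$ or $N$. We have $\psi=\ell(y)f(x-y)$, where $\ell=K\rho^{-\gamma}$ and $f(\xi)=|\xi|+N|\xi|^2$ satisfy
\[
\frac fs\le|Df|\le\frac{2f}{s},\qquad D^2f\le\frac{2f}{s^2}\,I,\qquad|D\ell|\le\frac{C\ell}{\rho},\qquad D^2\ell\le\frac{C\ell}{\rho^2}\,I .
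\]
Since $p=\ell\,Df$ and $p-q=f\,D\ell$, we obtain
\begin{equation}\label{first}
P\le|p|\le2P,\qquad|p-q|\le CPh .
\end{equation}
For the Hessian,
\begin{equation}\label{second}
\begin{split}
Z[(\xi,\zeta)]&=\ell\,D^2f[\xi-\zeta]+2\,(D\ell\cdot\zeta)\,\big(Df\cdot(\xi-\zeta)\big)+f\,D^2\ell[\zeta]\\
&\le CPs\left(\frac{|\xi-\zeta|^2}{s^2}+\frac{|\zeta|^2}{\rho^2}\right).
\end{split}
\end{equation}

\noindent\emph{Step 3: the choice of $\lambda$.} Take $\lambda:=1+\theta h$, with $\theta\ge1$ to be fixed. By (A),
\[
|\lambda\sigma(x)-\sigma(y)|\le\Lambda_A(\theta h+s)\le2\Lambda_A\theta h .
\]
From (H1)--(H2), \eqref{K large}, \eqref{first} and \eqref{second}, the terms of \eqref{doubling} satisfy
\begin{align*}
(\lambda^2-1)\big(H(x,p)-\kappa\big)&\ge2\theta h\,(aP^m-M-\kappa)\ge\theta aP^mh,\\
H(y,q)-H(x,p)&\le C\Lambda P^{m-1}|p-q|+\big(\Lambda(2P)^m+M\big)s\le C\Lambda P^mh,\\
\sum_kZ\big[(\lambda\sigma_k(x),\sigma_k(y))\big]&\le C\Lambda_A^2\theta^2\,\frac{Ph}{\rho}\le\frac{C\Lambda_A^2\theta^2}{K^{m-1}}\,P^mh .
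\end{align*}
We insert these bounds in \eqref{doubling}, use $\partial_t\varphi>0$ and divide by $P^mh$. For some $C_1=C_1(m)\ge1$ this gives
\[
\theta a<C_1\Lambda+\frac{C_1\Lambda_A^2\theta^2}{K^{m-1}} .
\]
The choice $\theta:=2C_1\Lambda/a$ is allowed because $a\le\Lambda$, and it yields $K^{m-1}<4C_1^2\Lambda\Lambda_A^2/a^2$. This contradicts \eqref{K} if $C_0^{m-1}\ge4C_1^2$.
\end{proof}

\subsection{The existence theorem}

\begin{theorem}\label{thm existence}
Assume (A) and (H1)--(H2). For every $g\in\UCb(\R^d)$, equation \eqref{HJ} has a solution $u\in\Cb([0,T]\times\R^d)$ with $u(0,\cdot)=g$. If $g\in W^{2,\infty}(\R^d)$, this solution satisfies
\begin{equation}\label{Lip}
\|\partial_tu\|_{L^\infty([0,T]\times\R^d)}\le\kappa,\qquad\|D_xu\|_{L^\infty([0,T]\times B_r)}\le K_r\quad\text{for every }r>0,
\end{equation}
where $\kappa:=\Lambda_A^2\|D^2g\|_\infty+\max\{\mu,\ \Lambda(\|Dg\|_\infty^m+1)\}$ and, for a constant $C$ depending only on $m$,
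\begin{equation}\label{Kr}
K_r:=C\left\{\Big(\frac{\Lambda^{1/2}\Lambda_A}{a_{r+1}}\Big)^{2/(m-1)}+\Big(\frac{M_{r+1}+\kappa}{a_{r+1}}\Big)^{1/m}\right\}.
\end{equation}
Moreover, writing $u=Sg$, we have $\|Sg-Sg'\|_\infty\le\|g-g'\|_\infty$.
\end{theorem}

\begin{proof}
\emph{Step 1: truncation.} For $n\in\mathbb N$ let
\[
H_n(x,p):=\min\Big\{\overline H(p),\ \max\big\{H(x,p),\,2\overline H(p)+|x|-n\big\}\Big\}.
\]
Then $H\le H_{n+1}\le H_n\le\overline H$, and $H_n=H$ on any given compact set for large $n$. Bounds on increments are preserved by maxima and minima. Hence $H_n$ satisfies (H1)--(H2) with $2m\Lambda$ in place of $\Lambda$ and with the same $\mu$, $a_r$, $M_r$. Finally, $H_n-\overline H$ is locally Lipschitz and vanishes where $|x|+\overline H(p)\ge n$, so it is globally Lipschitz. Therefore Proposition \ref{prop comparison}(a) applies to $H_n$, for every $T$.

\smallskip
\noindent\emph{Step 2: the truncated problem.} Let $g\in W^{2,\infty}(\R^d)$. Since $-\mu\le H_n\le\overline H$ and $\tr A\le\Lambda_A^2$, the functions $g-\kappa t$ and $g+\kappa t$ are a subsolution and a supersolution for $H_n$ in $(0,+\infty)\times\R^d$. Let $u_n$ be the function between them given by Perron's method. Both its envelopes equal $g$ at $t=0$, so comparison gives $(u_n)^*\le(u_n)_*$. Thus $u_n$ is a continuous solution.

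For $\tau>0$ we have $|u_n(\tau,\cdot)-g|\le\kappa\tau$. Comparing $u_n(\cdot+\tau,\cdot)$ with $u_n\pm\kappa\tau$ shows that $u_n$ is $\kappa$--Lipschitz in $t$. Take $C:=(2m)^{1/(m-1)}C_0$ in \eqref{Kr}. Since $\|Dg\|_\infty^m\le\kappa/\Lambda\le\kappa/a_{r+1}\le K_r^m$, Proposition \ref{prop gradient} applies to $H_n$ and $u_n$ with $K=K_r$. So every $u_n$ satisfies \eqref{Lip}.

\smallskip
\noindent\emph{Step 3: the limit.} Since $H_{n+1}\le H_n$, the function $u_n$ is a subsolution for $H_{n+1}$, whence $u_n\le u_{n+1}\le g+\kappa t$. The sequence therefore converges, and by \eqref{Lip} it does so locally uniformly. Its limit $Sg$ is bounded on $[0,T]\times\R^d$, equals $g$ at $t=0$, satisfies \eqref{Lip}, and solves \eqref{HJ} by stability.

If $u_n'$ corresponds to another datum $g'\in W^{2,\infty}(\R^d)$, comparison gives $|u_n-u_n'|\le\|g-g'\|_\infty$. Hence $\|Sg-Sg'\|_\infty\le\|g-g'\|_\infty$. By mollification, $W^{2,\infty}(\R^d)$ is dense in $\UCb(\R^d)$. So $S$ extends to a nonexpansive map from $\UCb(\R^d)$ to $\Cb([0,T]\times\R^d)$, and by stability $Sg$ is a solution with initial datum $g$.
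\end{proof}

\section{Comparison principles}

\subsection{Uniformly superlinear Hamiltonians}\label{sec uniform}
Here the solutions with regular data are globally Lipschitz. As in \cite{D}, they can then be inserted between a subsolution and a supersolution.

\begin{theorem}\label{thm uniqueness}
Assume (A) and (H1)--(H2), with $a_r$ and $M_r$ independent of $r$, and let $g\in\UCb(\R^d)$. If $v$ and $w$ are a subsolution and a supersolution of \eqref{HJ} satisfying \eqref{growth} and $v(0,\cdot)\le g\le w(0,\cdot)$, then
\[
v\le Sg\le w\qquad\text{in }[0,T)\times\R^d.
\]
In particular, $Sg$ is the only solution in $\Cb([0,T]\times\R^d)$ with initial datum $g$. It belongs to $\UCb([0,T]\times\R^d)$. If $g\in W^{2,\infty}(\R^d)$, it is globally Lipschitz and satisfies \eqref{Lip} with $K_r$ independent of $r$.
\end{theorem}

\begin{proof}
The last assertion is contained in Theorem \ref{thm existence}. Given $\eps>0$, choose $g'\in W^{2,\infty}(\R^d)$ with $\|g-g'\|_\infty\le\eps$. Proposition \ref{prop comparison}(b) gives
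\[
v\le Sg'+\eps\le Sg+2\eps,\qquad w\ge Sg'-\eps\ge Sg-2\eps
\]
in $[0,T)\times\R^d$, and we let $\eps\to0$. Finally, $Sg$ is uniformly continuous because it is a uniform limit of the Lipschitz functions $Sg'$.
\end{proof}

The inequalities extend to $t=T$ whenever $v$ and $w$ are given there by their upper and lower limits from $t<T$. Some such convention is implicit in \cite[Theorem 3.1]{D}, since adding a positive constant to $v(T,\cdot)$ alone affects none of the hypotheses.

\subsection{Non--uniformly superlinear Hamiltonians}\label{sec nonuniform}
Without uniform superlinearity, comparison is proved in \cite[Theorem 3.3 and Proposition 3.5]{D} under an extra structural condition. That result is independent of the preceding ones, and we include it for completeness. The proof in the Appendix is a condensed form of the convexity argument of \cite{DL,AT,D}.

\begin{theorem}\label{thm inf}
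Assume (A) and (H1)--(H2), possibly with $\mu=+\infty$. Suppose that, for some $R_0\ge0$, we have $H(x,p)=\inf_iH_i(x,p)$ whenever $|p|\ge R_0$, where each $H_i$ is convex in $p$ and, for some $m_i>1$,
\[
a_r|p|^{m_i}-M_r\le H_i(x,p)\le\Lambda(|p|^{m_i}+1)\qquad\text{for all }r>0,\ x\in B_r,\ p\in\R^d.
\]
Let $U\subseteq\R^d$ be open, and let $v$ and $w$ be a subsolution and a supersolution in $(0,T)\times U$ satisfying \eqref{growth} on $\overline U$. Then $v-w\le\sup_\Gamma(v-w)$ in $(0,T)\times U$, where $\Gamma:=(\{0\}\times U)\cup([0,T)\times\partial U)$.
\end{theorem}

\subsection{An example}\label{sec example}
The first term in \eqref{Kr} is that of \cite[Theorem 3.1]{AT}, with $\Lambda$ in place of $1+\Lambda$. In \cite[(1.6)]{D} it is printed as $\big((1+\Lambda_A)^{1/2}\Lambda/a_{r+1}\big)^{1/(m-1)}$. We check that the existence theorem cannot hold with that expression, however $\kappa$ depends on $g,\mu,\Lambda_A,\Lambda,m$. Nothing else relies on this example, and it is the only place where linear parabolic theory is used.

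\begin{example}\label{ex constant}
Let $d=1$, $m=2$, $g=0$, $A\equiv\nu>0$ and $a\in(0,1/2)$. Take a smooth $b$ supported in $(-3,3)$, with $0\le b\le a$, $|b'|\le1$ and $b=a$ on $[-2,2]$. On $[-3,3]$ the function
\[
\zeta(x):=\nu\Big(a+\int_x^3b\Big)^{-1}
\]
satisfies $\nu\zeta'=b\zeta^2$ and $\zeta\ge\nu/(7a)$, and it is constant near $\pm3$. Extend $\zeta$ to a smooth periodic function of mean zero. If the period is long enough, we can arrange that $\nu(|\zeta'|+|\zeta''|)\le1/2$ on the rest of the period. Extend $b$ by zero there, and then periodically. Set
\[
H(x,p):=(b(x)+\eps)\,p^2-f(x),\qquad f:=(b+\eps)\zeta^2-\nu\zeta' .
\]
For small $\eps>0$ we have $|f|,|f'|\le1$. So (H1)--(H2) hold with $\Lambda=\mu=M_r=1$ and $a_2=a$, and also with $a_r\equiv\eps$. A primitive $\phi$ of $\zeta$ is a periodic stationary solution.

By Theorem \ref{thm uniqueness}, the solution $u$ with datum $0$ is unique, periodic in $x$ and Lipschitz on $[0,+\infty)\times\R$. It is classical by interior regularity. The difference $u-\phi$ solves a linear uniformly parabolic equation on a circle, with bounded drift and no zeroth order term. By Harnack's inequality its oscillation tends to $0$ as $t\to+\infty$. Hence any bound for $|D_xu|$ on $[0,T]\times B_1$ that is independent of $T$ is at least $\nu/(7a)$. The printed expression would give
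\[
\frac{\nu}{7a}\le C\left\{\frac{(1+\sqrt\nu)^{1/2}}{a}+\Big(\frac{1+\kappa}{a}\Big)^{1/2}\right\},
\]
with $C$ absolute and $\kappa$ depending only on $\nu$. Multiplying by $a$ and letting $a\to0$, we get $\nu\le7C(1+\sqrt\nu)^{1/2}$, which fails for large $\nu$.
\end{example}

\appendix
\section{}

\begin{proof}[Proof of Theorem \ref{thm inf}]
Comparing growth rates as $|p|\to+\infty$ shows that $m_i\ge m$. We may assume $\sup_\Gamma(v-w)=0$. Suppose that $v-w>\delta/(T-t)$ at some point, with $\delta>0$. Let $\eta\in(0,1/4)$, $\alpha:=1-2\eta$, $\eps\in(0,1)$ and
\[
\Phi(t,x,y):=\alpha v(t,x)-w(t,y)-\frac{|x-y|^2}{2\eps}-\eta\langle x\rangle-\frac{\delta}{T-t}.
\]
Below, $C$ is independent of $\eta$ and $\eps$. On $\Gamma$ we have $\alpha v-w\le-2\eta w\le\eta\langle x\rangle+C\eta$, by \eqref{growth}. So, for small $\eta$, the function $\Phi(t,x,x)$ is negative on $\Gamma$ and positive somewhere.

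Fix such an $\eta$. By \eqref{growth}, $\Phi$ has maximum points $(t,x,y)$ in a compact subset of $[0,T)\times\overline U\times\overline U$ that does not depend on $\eps$, say with $x,y\in B_R$. As $\eps\to0$ we have $|x-y|^2/\eps\to0$, see \cite[Lemma 3.1 and Proposition 3.7]{CIL}. By upper semicontinuity, $\Phi$ is positive at their limit points, so the maximum points are interior for small $\eps$.

The function $\alpha v$ is a subsolution for the Hamiltonian $\alpha H(x,\cdot/\alpha)$. The proof of Lemma \ref{lemma doubling}, with $\lambda=1$, therefore gives
\begin{equation}\label{app}
\frac{\delta}{T^2}\le H(y,q)-\alpha H(x,P)+\Lambda_A^2\Big(\frac{|x-y|^2}{\eps}+\eta\Big),
\end{equation}
where $q:=(x-y)/\eps$, $\xi:=x/\langle x\rangle$ and $P:=(q+\eta\xi)/\alpha$. We claim that, as $\eps\to0$,
\begin{equation}\label{app claim}
H(y,q)-\alpha H(x,P)\le C\eta+o(1).
\end{equation}

If $|q|\le R_0+2$, then $|P|\le C$ and $|P-q|\le C\eta$, so \eqref{app claim} follows from (H1)--(H2). Otherwise $|P|\ge R_0+1$ and $|q|\le|P|$. Fix $\tau\in(0,1)$ so small that $\Lambda\tau^m\le\tau a_R/2$ and $\tau M_R\le\Lambda$. The convex combination
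\[
q=(\alpha-\eta\tau)P+\eta\,(\tau P)+\eta\,(-\xi)+\eta\tau\cdot0
\]
yields, for every $i$,
\begin{align*}
H_i(x,q)&\le\alpha H_i(x,P)-\eta\tau\big(a_R|P|^{m_i}-M_R\big)+\eta\Lambda\big(\tau^m|P|^{m_i}+4\big)\\
&\le\alpha H_i(x,P)-\tfrac12\eta\tau a_R|P|^m+5\Lambda\eta .
\end{align*}
We take the infimum over $i$ and add the inequality $H(y,q)-H(x,q)\le(\Lambda|P|^m+M_R)|x-y|$. Since $|x-y|\to0$, this proves \eqref{app claim}.

Letting $\eps\to0$ in \eqref{app} now gives $\delta/T^2\le C\eta$, which is false for small $\eta$.
\end{proof}

\end{document}
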